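\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Act}{\textup{(Act)}}
\newcommand{\Bei}{\textup{(Bei)}}
\newcommand{\Del}{\textup{(Del)}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Sp}{Sp}
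\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Eis}{Eis}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Motivic action and Petersson norms for Hilbert--Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horawa and Prasanna deduced their motivic action conjecture for Siegel modular forms of weight $(k,2)$ from the conjectures of Beilinson and Deligne. We determine the relevant rational structure on coherent cohomology without either conjecture: for a tempered newform over any totally real field, the period of the generic class is the Petersson norm of the holomorphic form. We then show that any two of the three conjectures imply the third, where the motivic action is that of the top exterior power. For modular abelian surfaces over $\Q$ whose geometric endomorphism ring has rank greater than two, we remove the hypothesis of Deligne's conjecture. We remove Beilinson's conjecture as well for a class that includes the twists of squares of CM elliptic curves over all totally real fields.
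\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Prasanna and Venkatesh \cite{PV} conjectured that when a Hecke eigensystem occurs in several degrees of cohomology, these degrees are linked by the motivic cohomology of its adjoint motive. Horawa and Prasanna \cite{HP} formulated such a conjecture for the coherent cohomology of Siegel threefolds and newforms of weight $(k,2)$ with rational coefficients. Their main theorem derives it from two hypotheses: Beilinson's conjecture for the adjoint $L$-function, and Deligne's conjecture for twists of the spin $L$-function.

We strengthen that theorem in three ways.
\begin{enumerate}
\item We determine the rational structure which the conjecture describes, with no hypothesis on motives (Theorem~\ref{A}).
\item We replace the implication by an equivalence, and prove it for all totally real base fields and all Hecke fields (Theorem~\ref{B}).
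\item For abelian surfaces with many geometric endomorphisms, we remove one or both of the hypotheses (Theorem~\ref{C}).
\end{enumerate}
We do not prove the conjecture for a general newform. Theorem~\ref{B} shows that, once Beilinson's conjecture is granted, this is equivalent to proving a case of Deligne's conjecture.

\subsection{Hilbert--Siegel modular forms}

Let $F$ be a totally real field of degree $d$. Let $f$ be a holomorphic cuspidal newform on $\GSp_4$ over $F$, of paramodular level $\mathfrak n$, trivial central character, and weight $(k_v,2)_{v\mid\infty}$ with each $k_v\ge2$ even. As in \cite[\S4]{HP}, we take $f$ to be non-endoscopic and tempered. Fix a totally real number field $E\subset\R$ containing the conjugates of $F$ and the field of rationality of $f$, and scale $f$ to be $E$-rational. We write $a\sim b$ for $a\in E^\times b$, and put
\[
\kappa=\sum_{v\mid\infty}(k_v-1).
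\]
The setting of \cite{HP} is $F=E=\Q$.

The form $f$ is a section $[f]$ of an automorphic vector bundle $\E$ on the Hilbert--Siegel variety $X$. Its eigensystem occurs in $H^j(X,\E)$ for $0\le j\le d$. In degree $d$ it cuts out a line, spanned by the class $[f^W]$ of a Whittaker-normalized generic cusp form (Definition~\ref{def:class}). Let $\langle f,f\rangle$ be the classical Petersson norm.

\begin{thmx}\label{A}
The class $[f^W]/\langle f,f\rangle$ belongs to $H^d(X_E,\E)$.
\end{thmx}

Now suppose, as in \cite{HP}, that $f$ has a motive $M$, and let $\Ad M$ be its adjoint. Consider the regulator
\[
r_\D\colon H^1_\M:=H^1_\M((\Ad M)_{\mathcal O_F},E(1))\longrightarrow H^1_\D:=H^1_\D((\Ad M)_\R,\R(1)).
\]
The target is a sum of $d$ lines, one for each real place $v$, with natural generators $\delta_v$. For $\alpha=(\alpha_1,\dots,\alpha_d)$ in $H^1_\M$, put
\[
R(\alpha)=\det\big(\langle r_\D(\alpha_j),\delta_v\rangle\big)_{j,v}.
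\]
When $R(\alpha)\neq0$, we compare three statements.
\begin{itemize}
\item[\Act] The class $\pi^\kappa[f^W]/R(\alpha)$ belongs to $H^d(X_E,\E)$.
\item[\Bei] The classes $\alpha_j$ satisfy Beilinson's formula for the adjoint $L$-value at $s=1$.
\item[\Del] Deligne's conjecture holds for one non-zero value $L(m/2,f\times h)$, where $(h,m)$ is an auxiliary pair (Definition~\ref{def:aux}).
\end{itemize}
The last two are taken at the given embedding of $E$. The statement \Act{} says that $\bigwedge^d(H^1_\M)^\vee$ acts rationally from degree $0$ to degree $d$. For $F=E=\Q$ it is the conjecture of \cite{HP}; see Remark~\ref{rem:HP} for the normalization. For $d>1$ we make no claim about the intermediate degrees. In \Del, the form $h$ is either a CM theta series or comes from two characters of opposite parity. The second choice gives the product of the two twisted spin $L$-values used in \cite{HP}.

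\begin{thmx}\label{B}
Suppose that $R(\alpha)\ne0$.
\begin{enumerate}
\item \Act{} holds if and only if $\langle f,f\rangle\sim\pi^{-\kappa}R(\alpha)$.
\item Any two of \Act, \Bei{} and \Del{} imply the third.
\item An auxiliary pair with non-zero $L$-value always exists, and \Del{} implies Deligne's conjecture for every auxiliary pair.
\end{enumerate}
\end{thmx}

The main theorem of \cite{HP} is the implication \Bei{} $+$ \Del{} $\Rightarrow$ \Act{} for $F=E=\Q$.

\subsection{Explication for modular abelian surfaces}

Suppose that $f$ corresponds to an abelian surface $A$ over $\Q$, with polarization class $\theta$ and regular differentials $\omega_1,\omega_2$. Represent $\alpha$ by divisors $D_j$ on $A\times A$ and functions $\varphi_j$ on them, and view $\delta=\omega_1\overline\omega_2-\omega_2\overline\omega_1\in\Sym^2H^1(A)$ as a form on $A\times A$. By Theorem~\ref{B}(1), the conjecture of \cite{HP} is equivalent to
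\[
\langle f,f\rangle\in\Q^\times\cdot\frac{i}{\pi^2}\sum_j\int_{D_j(\C)}\log|\varphi_j|\;\delta\wedge(\theta\boxtimes\theta).
\]
Neither higher coherent cohomology nor the generic form appears here. This is the analogue in genus two of Stark's formula for the Petersson norm of a newform of weight one.

\subsection{Special case: extra endomorphisms}

\begin{thmx}\label{C}
Let $A$ be an abelian surface over $F$ with $\End_F(A)=\Z$ which corresponds to $f$. Take $M=H^1(A)$, and let $E$ be the Galois closure of $F$.
\begin{enumerate}
\item If $F=\Q$ and $\End(A_{\overline\Q})$ has rank greater than two, then \Del{} holds. Hence \Act{} is equivalent to \Bei.
\item Suppose that either
\begin{enumerate}
\item $F=\Q$, the ring $\End(A_{\overline\Q})$ is not commutative, and the Rosati involution is not the identity on $\End(A_\R)$; or
\item $F$ is arbitrary and $A_{\overline F}$ is isogenous to the square of a CM elliptic curve.
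\end{enumerate}
Then $r_\D(H^1_\M)$ is an $E$-structure on $H^1_\D$, and \Act{} holds for every $\alpha$ with $R(\alpha)\ne0$.
\end{enumerate}
\end{thmx}

Part (2) concerns the whole group $H^1_\M$, and assumes neither its rank nor the Tate conjecture. We do not prove that $r_\D$ is injective, but its kernel plays no role in \Act. Example~\ref{ex} gives an explicit family.

\subsection{Overview of the proofs}

The generic form gives classes in degrees $d$ and $2d$, with periods $c_1$ and $c_2$. Up to powers of $\pi$ and Gauss sums, we use three relations:
\[
c_2\approx L(m/2,f\times h),\qquad c_1c_2\approx L(1,\Ad),\qquad \langle f,f\rangle\, L(1/2,f\times h)\approx L(1,\Ad).
\]
They come from Novodvorsky's integral, the Lapid--Mao formula, and the formula of Furusawa and Morimoto for Bessel periods. To combine them we need one theta series $h$ for which the first and third both apply and the $L$-value is non-zero. We find it by showing that some Fourier coefficient of $f$ has a non-zero component of extreme weight (Lemma~\ref{lem:extreme}). This replaces the analytic non-vanishing theorem \cite{RY} used in \cite{HP}, which is a result over $\Q$.

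In Theorem~\ref{C}(2), the skew endomorphisms of $A_{\overline F}$ form an Artin summand of $\Ad M$ which carries all of the Deligne cohomology. The regulator is then a regulator of units, and the complementary summand is critical.

\subsection{Comparison with previous work}

The generators $\delta_v$, the form of the action, and the use of the first two relations are taken from \cite{HP}. For lifts of Hilbert modular forms of weight $(2,2)$, \cite[\S6]{HP} proves that one explicit line of motivic classes acts rationally; the rank prediction is needed there to reach all classes.

Oh \cite{Oh} already combined Whittaker and Bessel periods for these limits of discrete series over $\Q$. He obtained a statement about metrics, up to algebraic factors and under period conjectures. The cohomological interpretation of Novodvorsky's integral is due to Loeffler--Pilloni--Skinner--Zerbes \cite{LPSZ}, following Harris and Kudla \cite{HK}. Chen \cite{C2} developed it over totally real fields. Proposition~\ref{prop:W} is in substance theirs, and we prove it in order to fix the constants. Chen \cite{C1} also proved the analogue of Proposition~\ref{prop:ad} for discrete series, and an early version of \cite{C2} relates the generic periods to holomorphic Petersson norms in cohomological weight. Beilinson's conjecture for the other summand $\bigwedge^2H^1(A)$ of $H^1(A)^{\otimes2}$ is studied in \cite{ABH}.

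\section{Preliminaries: Cohomology of automorphic vector bundles}

\subsection{Notation}

Let $G=\PGSp_4$ over $F$, in the coordinates of \cite{CI}. Let $G'=(\GL_2\times_{\GL_1}\GL_2)/\GL_1\subset G$, where the first factor acts on the first and third coordinates. Write $\A$ for the adeles of $F$, and $\psi$ for the standard additive character, with $\psi_v(x)=e^{2\pi ix}$ at real places.

Throughout, $\sigma$ denotes an element of $\Aut(\C/E)$, and $u\in\widehat\Z^\times$ is defined by $\sigma(\psi(x))=\psi(ux)$ for $x\in\A_\fin$. A number $x(h)$ depending on data $h$ is \emph{equivariant} if $\sigma(x(h))=x({}^\sigma h)$ for all $\sigma$. The Gauss sum of a finite order character $\nu$ satisfies
\begin{equation}\label{eq:gauss}
\sigma(\g(\nu))={}^\sigma\nu(u)\,\g({}^\sigma\nu).
\end{equation}
By Siegel and Klingen, $L(m,\nu)/((2\pi i)^{md}\g(\nu))$ is equivariant if $\nu$ is totally odd and $m\geq1$ is odd.

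Automorphic $L$-functions have their centre at $1/2$. Those involving $f$ are taken without the factors at $\mathfrak n\infty$. The value $L(1,\Ad)$ is finite and non-zero \cite[\S2.3]{CI}.

\subsection{Rational structures}

Let $X$ and $X'$ be the Shimura varieties of $G$ and $G'$. Their coherent cohomology is taken on toroidal compactifications, in the limit over all levels. Let $V_v$ be the space of forms of degree $k_v-2$ in a row vector $w\in\C^2$, with the action
\[
(\rho(\gamma)P)(w)=\det(\gamma)^2P(w\gamma)
\]
of $\GL_2$. The bundle $\E$ is attached to $V=\bigotimes_vV_v$. Its Serre dual $\E^*=\E^\vee\otimes\Omega_X^{3d}$ is attached to a representation $V^*$ of weight $(1,3-k_v)_v$.

We trivialize the Hodge bundle by the differentials $dq/q$ at the cusp, and canonical bundles by products of the forms $2\pi i\,dz_{ab}$. A section of $\E$ is then a function $\Phi\colon G(\A)\to V$ with an expansion
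\[
\Phi(g_\infty g)=\rho(Ci+D)^{-1}\sum_S a(S,g)\exp\Big(2\pi i\sum_v\tr(S_vZ_v)\Big).
\]
Here $g\in G(\A_\fin)$, the element $g_\infty\in\Sp_4(\R)^d$ has lower blocks $C,D$, and $Z=g_\infty(i)$. By the $q$-expansion principle \cite{H1}, the conjugate section has coefficients
\begin{equation}\label{eq:q}
{}^\sigma a(S,g)=\sigma\big(a(S,t_\sigma g)\big),\qquad t_\sigma=\diag(u^{-1},u^{-1},1,1).
\end{equation}
The same rule holds on $X'$.

From now on $\Phi$ is the function attached to $f$. Let $\|\cdot\|$ be the $L^2$-norm for the Tamagawa measure. By Siegel's volume formula, the classical measure is a rational multiple of $\pi^{3d}$ times the Tamagawa measure. Schur orthogonality therefore gives
\begin{equation}\label{eq:pet}
\langle f,f\rangle\sim\pi^{3d}\|\Phi(\cdot)(w)\|^2\qquad\text{if each }w_v=(1,\pm i).
\end{equation}

\subsection{Higher cohomology}

Let $\Pi^h$ be the representation generated by $f$, with finite part $\Pi_\fin$. Its field of rationality is a number field \cite{BHR}. It is totally real, because every conjugate of $\Pi_\fin$ is unitary and self-dual.

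Like \cite{HP}, we use Arthur's classification \cite{Ar}. The packet at each real place has a holomorphic and a generic member, and each of the $2^d$ choices occurs once with $\Pi_\fin$ in the cuspidal spectrum. Let $\Pi^g$ be the globally generic choice. The holomorphic and generic members contribute to $\E$ in degrees $0$ and $1$, and to $\E^*$ in degrees $3$ and $2$ \cite[\S2.2]{HP}.

Since the transfer to $\GL_4$ is cuspidal, no non-cuspidal form has the Hecke eigenvalues of $f$. By \cite{Su}, the corresponding part of the cohomology of either canonical extension is represented by cusp forms. It therefore lifts to the subcanonical extension \cite{H2}, and Serre duality shows that the lift is unique. We do not distinguish the two extensions. By the K\"unneth formula, the $\Pi_\fin$-isotypic parts of
\[
H^0(X,\E),\qquad H^d(X,\E),\qquad H^{2d}(X,\E^*)
\]
are each isomorphic to $\Pi_\fin$. The first comes from $\Pi^h$ and the other two from $\Pi^g$. In each of them, the paramodular newvectors \cite{RS} form a line defined over $E$.

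\section{Motives and Beilinson's conjecture}

We assume in this section that $f$ has a Chow motive $M$ over $F$, of rank four with coefficients in $E$, whose local parameters are those of $\Pi^h$. We twist $M$ to have weight one. It carries a perfect alternating pairing with values in $E(-1)$. Its Hodge types at $v$ are $(k_v/2,1-k_v/2)$ and the conjugate, each twice. Put $\Ad M=\Sym^2M(1)$. The omitted Euler factors at $\mathfrak n$ are non-zero and equivariant at the points we use, so they do not affect the statements below.

\subsection{Natural generators}

Since $E$ contains the conjugates of $F$, the Betti and de Rham realizations of $\Res_{F/\Q}M$ split over $E$ according to the real places. Fix such a place $v$. Let $\omega_1,\omega_2$ be an $E$-basis of the two-dimensional step $\mathcal F$ of the Hodge filtration. Following \cite{HP}, put
\[
\delta_v=\omega_1\overline\omega_2-\omega_2\overline\omega_1,\qquad
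\Omega_v=\det\big(\langle\omega_a,\overline\omega_b\rangle\big),\qquad \Omega=\prod_v\Omega_v.
\]
All pairings are normalized to be rational on de Rham realizations.

The eigenspaces $M_B^\pm$ of the real Frobenius $F_\infty$ are Lagrangian. Choose bases $e_1^\pm,e_2^\pm$ of them which are dual up to the factor $(2\pi i)^{-1}$. Write $\omega_a=\omega_a^++\omega_a^-$, so that $\overline\omega_a=\omega_a^+-\omega_a^-$. Define $x^\pm$ by $\omega_1^\pm\wedge\omega_2^\pm=x^\pm e_1^\pm\wedge e_2^\pm$. As $\mathcal F$ is Lagrangian, $\langle\omega_a,\overline\omega_b\rangle=-2\langle\omega_a^+,\omega_b^-\rangle$. It follows that
\begin{equation}\label{eq:Omega}
\langle\delta_v,\delta_v\rangle\sim\Omega_v\sim(2\pi i)^{-2}x^+x^-\neq0.
\end{equation}

\subsection{The adjoint motive}

The $v$-component of $H^1_\D$ is defined by the exact sequence
\[
0\to(\Ad M(1))_B^+\otimes\R\to\big((\Ad M)_{\dR}/F^1\big)\otimes\R\to H^1_{\D,v}\to0,
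\]
whose terms have dimensions $6$, $7$ and $1$. The class $\delta_v$ has type $(0,0)$ and is fixed by $F_\infty$, so pairing with it defines a non-zero linear form on $H^1_{\D,v}$. These sequences give an $E$-line $\mathcal{DR}\subset\det H^1_\D$, and \Bei{} is the statement
\[
r_\D(\alpha_1)\wedge\dots\wedge r_\D(\alpha_d)\in L(1,\Ad)\cdot\mathcal{DR}.
\]
The next result is the version at $s=1$ of \cite[Theorem 5.6]{HP}. Put
\[
L^*(\Ad)=\pi^{-3\kappa-6d}L(1,\Ad).
\]

\begin{proposition}\label{prop:Bei}
If $R(\alpha)\neq0$, then \Bei{} is equivalent to $L^*(\Ad)\sim\pi^{-3\kappa}\Omega R(\alpha)$.
\end{proposition}

\begin{proof}
At $v$, the first term of the sequence has the $E$-structure $(2\pi i)^2(\Sym^2M_B^+\oplus\Sym^2M_B^-)$. Take the wedge product of a basis of this space with $\omega_1^2,\omega_1\omega_2,\omega_2^2,\delta_v$. Modulo $\Sym^2M_B^\pm$, these last four vectors are rational combinations of the four products $\omega_a^+\omega_b^-$, by an invertible matrix. The wedge product is thus an $E^\times$-multiple of $(2\pi i)^{12}(x^+x^-)^2$ times a Betti generator of $\det\Sym^2M=E(-10)$.

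Relative to a de Rham generator, the factor becomes $(2\pi i)^2(x^+x^-)^2\sim\pi^6\Omega_v^2$. Hence $\mathcal{DR}$ is generated by $\bigwedge_v\pi^{-6}\Omega_v^{-2}\delta_v$. Pairing with $\bigwedge_v\delta_v$ and using \eqref{eq:Omega} turns \Bei{} into $R(\alpha)\sim\pi^{-6d}\Omega^{-1}L(1,\Ad)$.
\end{proof}

\subsection{Critical values}

\begin{definition}\label{def:aux}
An \emph{auxiliary pair} $(h,m)$ consists of an automorphic representation $h$ of $\GL_2(\A)$ and an odd integer $m$, of one of the following kinds.
\begin{enumerate}
\item[(i)] We have $m=1$, and $h=h_\chi$ is induced from a character $\chi$ of $\A_K^\times/K^\times\A^\times$. Here $K/F$ is a CM quadratic extension and $\chi_v(z)=(z/\bar z)^{\pm(k_v-2)/2}$ for $v\mid\infty$.
\item[(ii)] All $k_v$ equal $k$, we have $m=k-1$, and $h=\psi_+\boxplus\psi_-$. Here $\psi_+$ and $\psi_-$ have finite order and are totally even and totally odd, respectively.
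\end{enumerate}
We obtain ${}^\sigma h$ by applying $\sigma$ to the finite parts of the characters.
\end{definition}

In both cases $h$ is tempered and holomorphic of weights $\ell_v=k_v-m$, and its central character $\nu$ is totally odd. In case (i), $\nu$ is quadratic, so $\g(\nu)^2\in E$. Put
\[
L^*(h)=\pi^{-2\kappa-2md}\,\g(\nu)^{-2}L(m/2,f\times h).
\]

\begin{proposition}\label{prop:Del}
The value $L(m/2,f\times h)$ is critical. Deligne's conjecture \cite{De} for it, at the given embedding of $E$, says that $\pi^{2\kappa}L^*(h)/\Omega$ is equivariant.
\end{proposition}

\begin{proof}
Let $P$ be the motive of $h$ of weight zero, and put $n=(m+1)/2$. The value is $L(M\otimes P,n)$. The Hodge types give $F^n(M\otimes P)=\mathcal F\otimes P_{\dR}$, so it is critical.

At each $v$, both eigenspaces of $F_\infty$ on $P_B$ are lines. The period determinant at $v$ is therefore $(2\pi i)^{4n}c_v^+c_v^-p_v^2$. Here $c_v^\pm$ is the determinant of $M_B^\pm\to M_{\dR}/\mathcal F$, and $p_v$ is the period of the Artin motive $\det P$. Since $M_{\dR}/\mathcal F$ is dual to $\mathcal F$, we have $c_v^\pm\sim(2\pi i)^{-2}x^\mp$. Also $\prod_vp_v$ equals $\g(\nu)$ up to an equivariant factor \cite[\S6]{De}. By \eqref{eq:Omega}, Deligne's period is $(2\pi i)^{2md}\g(\nu)^2\Omega$.
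\end{proof}

\section{Definition of the motivic action}

\subsection{The generic representation}

We use the generic character $\psi_U$ of \cite[\S2.1]{CI}. At a real place, with $k=k_v$, the representation $\Pi^g_v$ has minimal $U(2)$-types of highest weights $(k,0)$ and $(0,-k)$. Regard them as representations of $\GL_2$ over $\Q$. The second has a rational basis of vectors of weights $(j-k,-j)$, for $0\le j\le k$.

Moriyama \cite[\S3]{Mo} computed their Whittaker functions. At $\diag(y_1^{1/2},y_2^{1/2},y_1^{-1/2},y_2^{-1/2})$ they are, up to rational factors and a common scalar which we now fix,
\begin{multline}\label{eq:Mor}
W_j(y_1,y_2)=i^j\pi^{-(3k+5)/2}e^{-2\pi y_2}\iint(4\pi^3y_1)^{(k+1-j-s_1)/2}(4\pi y_2)^{(j-s_2)/2}\\
\times\frac{\Gamma(s_1+j)}{\Gamma(s_1)}\,\Gamma\Big(\frac{s_1+s_2+1}2\Big)^2\Gamma\Big(\frac{s_1}2\Big)\Gamma\Big(\frac{-s_2}2\Big)\frac{ds_1\,ds_2}{(2\pi i)^2}.
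\end{multline}
The contours are vertical, with $\Re s_1>0>\Re s_2$ and $\Re(s_1+s_2)>-1$. This is the scalar used in \cite{C1}. The function in \cite[(1.2)]{CI} is $\pi^{(3k+5)/2}W_0$.

Give the antiholomorphic tangent space $\mathfrak p_-$ the rational structure dual to the forms $i\,d\bar z_{ab}$. Both $\mathfrak p_-\otimes V_v^\vee$ and $\bigwedge^2\mathfrak p_-\otimes(V_v^*)^\vee$ are twists of $\Sym^2\otimes\Sym^{k-2}$. Multiplication of polynomials maps them onto the two minimal types. These maps are the cocycles which define the contributions of $\Pi^g_v$ to cohomology.

For $W$ in the Whittaker model of $\Pi_\fin$ and $j=(j_v)$, let $\varphi_{W,j}\in\Pi^g$ have Whittaker function $W\prod_vW_{j_v}$. These forms define a class $[W]\in H^{2d}(X,\E^*)$. Let $W^\circ$ be the paramodular newvector which takes the value $1$ at the torus element that makes $\psi_U$ unramified. This element is the identity if $F=\Q$.

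\begin{definition}\label{def:class}
Put $f^W=\overline{\varphi_{W^\circ,0}}$. The forms $\overline{\varphi_{W^\circ,j}}$ define a class $[f^W]\in H^d(X,\E)$. The periods $c_1,c_2\in\C^\times/E^\times$ are defined by requiring $[f^W]/c_1$ and $[W^\circ]/c_2$ to be $E$-rational.
\end{definition}

The group $\Aut(\C/E)$ acts on the Whittaker model by
\[
{}^\sigma W(g)=\sigma\big(W(t'_\sigma g)\big),\qquad t'_\sigma=\diag(u^{-2},u^{-1},u,1).
\]
This action commutes with $G(\A_\fin)$ and fixes the generator $W^\circ$. Hence, for all $W$,
\begin{equation}\label{eq:Wrat}
\sigma\big([W]/c_2\big)=[{}^\sigma W]/c_2.
\end{equation}

\subsection{The motivic action}

\begin{definition}
The line $\bigwedge^d(H^1_\D)^\vee$ acts by letting $\bigwedge_v\pi^{1-k_v}\langle-,\delta_v\rangle$ send $[f]$ to $[f^W]$.
\end{definition}

The element dual to $\bigwedge_jr_\D(\alpha_j)$ then sends $[f]$ to $\pi^\kappa[f^W]/R(\alpha)$. So \Act{} says that this element acts rationally.

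\begin{remark}\label{rem:HP}
Let $F=E=\Q$. The conjecture of \cite{HP} asserts that $\sqrt\Delta\,\pi^{-2k}R(\alpha)^{-1}[f^W]_{\rm HP}$ is rational, where $\Delta$ is the adjoint conductor. In fact $\Delta$ is a square. The adjoint parameter is orthogonal, so its monodromy contributes an even amount to each exponent. The rest is the Artin conductor of an orthogonal representation of determinant one, which is even by \cite{Se}.

Compare the Serre duality formula, Theorem 5.1 and Corollary 5.5 of \cite{HP} with Propositions~\ref{prop:W} and~\ref{prop:ad} below. The comparison shows that the class used in their proof is $[f^W]_{\rm HP}\sim\pi^{3k-1}[f^W]$. With this scaling, their conjecture is exactly \Act.

The definition in \cite{HP} instead quotes the scalar of \cite{CI}. That scalar differs from ours by an odd power of $\sqrt\pi$, whereas the usual changes of trivialization involve only integral powers of $2\pi i$. By Theorem~\ref{C}, Example~\ref{ex} and the transcendence of $\pi$, the conjecture would be false with that scalar, so it has to be read as above.
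\end{remark}

\section{Proofs of Theorems~\ref{A} and~\ref{B}}

\subsection{The Whittaker period}

\begin{proposition}\label{prop:W}
For every auxiliary pair, $L^*(h)/c_2$ is equivariant.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a finite set of finite places containing those which divide $\mathfrak n$, the different, or the conductor of $h$. We choose three factorizable data, all spherical and normalized at the finite places outside $\Sigma$:
\begin{itemize}
\item a Whittaker function $W$ of $\Pi_\fin$;
\item a holomorphic form $h'$ in $h$, with Whittaker function $W'\prod_vy_v^{\ell_v/2}e^{-2\pi y_v}$;
\item a standard section $\phi_s$ on $\GL_2(\A)$ with $\phi_s\left(\left(\begin{smallmatrix}a&*\\0&b\end{smallmatrix}\right)g\right)=|a/b|^s\nu(b)^{-1}\phi_s(g)$, which at each real place has weight $m$ and value $1$ at the identity.
\end{itemize}

\emph{The cup product.} Since $m$ is odd, the Eisenstein series $\Eis(\phi_{m/2})$ is holomorphic. So $\vartheta=\Eis(\phi_{m/2})\boxtimes h'$ is a modular form on $X'$ of weights $(m,\ell_v)_v$. We conjugate the finite data by
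\[
{}^\sigma\phi=\sigma\circ\phi,\qquad {}^\sigma W'(g)=\sigma\big(W'(\diag(u^{-1},1)g)\big),
\]
after twisting them by $|\det|^{1/2}$ and $|\det|^{-1/2}$ respectively. The two twists cancel on $G'$.

The non-constant Fourier coefficients of $\Eis(\phi_{m/2})$ are $(2\pi i)^{md}/L^\Sigma(m,\nu)$ times finite sums. Conjugation multiplies these sums by ${}^\sigma\nu(u)$. By \eqref{eq:gauss}, the Siegel--Klingen theorem and \eqref{eq:q}, the form $\vartheta$ is therefore equivariant in the data.

The restriction of $\E^*$ to $X'$ has a summand of weights $(2-m,2-\ell_v)_v$. Restrict $[W]$, project to this summand, and pair with $\vartheta$ by Serre duality. Call the result $I$. These operations are defined over $E$, so $I/c_2$ is equivariant by \eqref{eq:Wrat}.

By \cite{H2,HK}, the pairing is $(2\pi i)^{-2d}$ times the integral of the Dolbeault representative. At $v$, restriction and projection select the tensor $w_1w_2\otimes w_1^{m-1}w_2^{\ell_v-1}$ in $\Sym^2\otimes\Sym^{k_v-2}$. Its image is a non-zero rational vector of weight $(-m,-\ell_v)$. The factor $(2\pi i)^{-2d}$ cancels against the trivialization of the canonical bundle. Up to a fixed element of $E^\times$, we thus have
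\[
I=\int_{G'(F)\backslash G'(\A)}\varphi_{W,\ell}\,\vartheta,
\]
for a measure which is hyperbolic at infinity and rational at the finite places.

\emph{Unfolding.} This is Novodvorsky's integral \cite{So}, \cite[\S8]{LPSZ}. Its unfolding uses the cuspidality of $\varphi_{W,\ell}$ but not that of $h'$. Again up to a fixed element of $E^\times$, it gives
\begin{equation}\label{eq:unfold}
I=\frac{L^\Sigma(m/2,f\times h)}{L^\Sigma(m,\nu)}\prod_{v\in\Sigma}Z_v\prod_{v\mid\infty}Z_v.
\end{equation}
Here $Z_v$ is the integral of $W_v(g_1,g_2)\phi_{m/2,v}(g_1)W'_v(g_2)$ over $G'(F_v)$ modulo its upper unipotent subgroup.

\emph{Finite places.} For $v\in\Sigma$, take $\phi_v$ supported near the Borel subgroup. The restrictions of the functions $W_v$ to the $\GL_2$ in the Klingen Levi include all functions with the required unipotent equivariance and compact support modulo the unipotent subgroup \cite[\S2.5]{RS}. We may therefore arrange that $Z_v$ is a non-zero finite sum. Now translate the variable by
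\[
t'_\sigma=\big(\diag(u^{-2},u),\diag(u^{-1},1)\big)\in G'(\A_\fin).
\]
This shows that $\sigma(\prod_{v\in\Sigma}Z_v)$ is ${}^\sigma\nu(u)^{-1}$ times the same product for the conjugate data. Hence $\g(\nu)\prod_{v\in\Sigma}Z_v$ is equivariant.

\emph{Real places.} Dropping the index $v$, we have
\[
Z_v\sim\int_0^\infty\!\!\int_0^\infty W_\ell(y_1,y_2)\,y_1^{m/2-1}y_2^{\ell/2-1}e^{-2\pi y_2}\,\frac{dy_1}{y_1}\frac{dy_2}{y_2}.
\]
Insert \eqref{eq:Mor}. Mellin inversion in $y_1$ sets $s_1=2m-1$ and gives the factor $2(4\pi^3)^{1-m/2}$. The integral in $y_2$ is $(4\pi)^{1-\ell/2}\Gamma(\ell-1-s_2/2)$. With $s_2=2t$, Barnes' first lemma gives
\[
\int\Gamma(m+t)^2\Gamma(-t)\Gamma(\ell-1-t)\frac{dt}{2\pi i}=\frac{\Gamma(m)^2\Gamma(m+\ell-1)^2}{\Gamma(2m+\ell-1)}\in\Q^\times.
\]
Finally, $\Gamma(s_1/2)\in\sqrt\pi\,\Q^\times$ and $\ell$ is odd. So $Z_v\sim i\,\pi^{2-2k_v-m}$.

The Euler factors at the places of $\Sigma$ prime to $\mathfrak n$ are finite, non-zero and equivariant. Substituting into \eqref{eq:unfold} and applying the Siegel--Klingen theorem proves the proposition.
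\end{proof}

\subsection{The adjoint $L$-value and the generic form}

\begin{proposition}\label{prop:ad}
We have $c_1c_2\sim\pi^{3d}\|f^W\|^2\sim L^*(\Ad)$.
\end{proposition}

\begin{proof}
Serre duality pairs the lines of newvectors in degrees $d$ and $2d$ perfectly over $E$. So the pairing of $[f^W]$ with $[W^\circ]$ lies in $E^\times c_1c_2$. It is also $(2\pi i)^{-3d}$ times the integral of the product of their representatives. With our trivializations, this is a rational combination of classical Petersson products of the forms $\varphi_{W^\circ,j}$. Schur orthogonality gives the first relation.

For the second we use the Lapid--Mao formula, proved for tempered representations in \cite[Theorem 6.3]{FM}. For a factorizable generic cusp form $\varphi$ and a large finite set $\Sigma$ of places, it reads
\[
\frac{|W_\varphi(1)|^2}{\|\varphi\|^2}=2^{-c}\,\frac{\zeta_F^\Sigma(2)\zeta_F^\Sigma(4)}{L^\Sigma(1,\Ad)}\prod_{v\in\Sigma}J_v.
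\]
Here $c=2$ in the endoscopic case and $c=1$ otherwise. The factor $J_v$ is the regularized integral of the normalized matrix coefficient of $\varphi_v$ against $\psi_U^{-1}$. Apply this to the normalized newform, translated so that $\psi_U$ becomes unramified. We obtain
\begin{equation}\label{eq:LM}
\pi^{3d}\|f^W\|^2=r\,L^*(\Ad)\prod_{v\mid\mathfrak n}J_v^{-1}\prod_{v\mid\infty}\gamma(k_v),
\end{equation}
where $r\in\Q^\times$ depends only on $F$, $\mathfrak n$ and $c$, and $\gamma(k)$ depends only on $k$.

At a finite place, $J_v$ is a finite sum. The normalized matrix coefficient of the newvector depends only on the class of $\Pi_v$, and it is invariant under conjugation by $t'_\sigma$. Thus $\sigma(J_v(\Pi_v))=J_v({}^\sigma\Pi_v)$ for every automorphism $\sigma$ of $\C$. In particular $J_v\in E^\times$.

It remains to show that $\gamma(k)\in\Q$. We compare with an endoscopic form, as in \cite{CI,C1}. Take elliptic newforms of weight $k$ on $\Gamma_0(p_1)$ and $\Gamma_0(p_2)$, for distinct primes $p_1,p_2$. Their generic lift to $\GSp_4$ over $\Q$ is tempered and has square-free level, so \eqref{eq:LM} applies to it. So does \cite[Theorem 2.1]{CI}, which includes limits of discrete series. In the normalization \eqref{eq:Mor}, that theorem gives
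\[
\pi^3\|f^W\|^2=r'\,L^*(\Ad)\,L_{p_1}(1,\Ad)L_{p_2}(1,\Ad),
\]
with $r'\in\Q^\times$ depending only on $k,p_1,p_2$. Hence $\gamma(k)=(r'/r)\prod_{p=p_1,p_2}J_pL_p(1,\Ad)$. Conjugating the two newforms conjugates the right side and leaves the left side unchanged. So $\gamma(k)$ is rational.
\end{proof}

\subsection{Bessel periods and the holomorphic form}

A positive definite matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ has two isotropic lines in $\C^2$. They are spanned by the vectors
\[
w^\pm=(-b\pm\sqrt{b^2-ac},\,a).
\]

\begin{lemma}\label{lem:extreme}
There are $g\in G(\A_\fin)$, a totally positive definite $S$, and a choice $w_v\in\{w^\pm(S_v)\}$ at each real place, such that $a(S,g)(w)\ne0$.
\end{lemma}

\begin{proof}
The linear form $P\mapsto P(w^+)+P(w^-)$ on $V_v$ is a polynomial function of $S_v$. It is not identically zero, since it takes the value $2a^{k_v-2}$ on $w_2^{k_v-2}$. Take the tensor product over $v$. We get the symbol of a non-zero differential operator $\partial$ with constant coefficients, from $V$-valued to scalar holomorphic functions.

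For $x\in G(\A)$, let $f_x$ be the holomorphic function attached to $\Phi(x\,\cdot)$, and put $\varphi(x)=(\partial f_x)(i)$. Suppose the lemma is false. Then $\varphi$ vanishes on $G(\A_\fin)$, hence on the dense subset $G(F)G(\A_\fin)$, and hence everywhere.

On the other hand, the linear forms on finite jets at $i$ make up the generalized Verma module $U(\mathfrak p_+)\otimes V^\vee$. The form $\varphi$ is the image of a non-zero element under a non-zero homomorphism from this module to $\Pi^h$. The module is irreducible in weight $(k,2)$ with $k\ge2$; see \cite[\S2]{PSS}. So $\varphi\ne0$, a contradiction.
\end{proof}

Fix such data, and put $K=F(\sqrt{-\det S})$. The connected stabilizer of $S$ in the Siegel Levi of $G$ is a torus $T$ with $T(F)=K^\times/F^\times$. Write $n(\xi)$, with $\xi$ symmetric, for the elements of the Siegel unipotent radical. For a matrix coefficient $\Psi$ of $\Pi^h_v$, the local Bessel integral is
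\[
\beta_v(\Psi,\chi_v,\psi_v)=\int_{T(F_v)}\int\Psi(t\,n(\xi))\,\chi_v(t)^{-1}\psi_v(-\tr S\xi)\,d\xi\,dt.
\]
The inner integral is a stable integral at finite places and a Fourier transform of distributions at real places \cite{FM}. We give volume one to $\mathcal O_v$ and to the maximal compact subgroup of $T(F_v)$.

\begin{lemma}\label{lem:finite}
Let $v$ be finite. If $\Psi$ takes values in $E$, and both $\chi_v$ and $\sigma\chi_v$ are unitary, then
\[
\sigma\big(\beta_v(\Psi,\chi_v,\psi_v)\big)=\beta_v(\Psi,\sigma\chi_v,\sigma\psi_v).
\]
\end{lemma}

\begin{proof}
If $v$ does not split in $K$, the integral is a finite sum. Suppose that $v$ splits. After conjugating in the Levi, we may assume that $\tr S\xi=\xi_{12}$. The products $t\,n(\xi)$ with $\xi_{12}=0$ are then the elements
\[
r=\left(\begin{pmatrix}a&x\\0&1\end{pmatrix},\begin{pmatrix}1&z\\0&a\end{pmatrix}\right)\in G'(F_v),\qquad dr=|a|^{-1}d^\times a\,dx\,dz.
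\]
Define an integer $e(r)\geq0$ by
\[
q_v^{e(r)}=|a|^{-2}\max(1,|a|,|x|)^2\max(1,|a|,|z|)^2.
\]
Harish-Chandra's estimate bounds a tempered matrix coefficient at $r$ by $O(q_v^{(-3/4+\epsilon)e(r)})$. This is integrable: the integral over $x$ and $z$ is $O(\min(|a|,|a|^{-1})^{1/2-2\epsilon})$.

After integration over $x$ and $z$, the matrix coefficient is invariant under scaling $\xi_{12}$ by an open subgroup of $\mathcal O_v^\times$ independent of $t$. To see this, conjugate by the centre of the Levi. So $\xi_{12}$ may be restricted to a fixed compact set. Integrating over that set replaces $\Psi$ by a finite combination $\Psi_1$ of its translates. Thus $\beta_v=P(1)$, where
\[
P(Y)=\int\Psi_1(r)\chi_v(a)^{-1}Y^{e(r)}\,dr
\]
converges absolutely for $|Y|\le1$. Each coefficient of this power series is a finite sum. So applying $\sigma$ to the coefficients gives the series for $(\sigma\chi_v,\sigma\psi_v)$. It is now enough to show that $P$ is a rational function.

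We may replace $x$ by zero when $|x/a|$ is small, and $z$ by zero when $|z|$ is small. Divide the domain according to which entry of each matrix in $r$ is largest. Row and column operations then give Cartan decompositions whose entries are, up to sign, zero or monomials in $a^{\pm1},x^{\pm1},z^{\pm1}$. Subdivide by finitely many congruences on unit parts and linear inequalities on valuations. On each piece the compact factors are then constant modulo a subgroup fixing $\Psi_1$.

By Casselman's description of matrix coefficients on the split torus \cite[\S4]{Ca}, after a further such subdivision the integrand is an exponential polynomial in the valuations. The function $e$ is linear and proper on each piece. A sum of this kind over the lattice points of a rational polyhedron is a rational function of $Y$.
\end{proof}

At a real place put $m_S=\diag(S_v^{-1/2},S_v^{1/2})$. The vector $w_v$ is proportional to $w^0_vS_v^{-1/2}$ for one choice of $w^0_v=(1,\pm i)$. Our test vector is
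\[
\varphi(x)=\Phi(x\,m_S\,g)(w^0).
\]
The group $m_S^{-1}T(\R)m_S$ consists of rotations. So $\varphi$ is an eigenvector of $T(F_v)$, with a character $\chi_v(z)=(z/\bar z)^{\pm(k_v-2)/2}$.

\begin{lemma}\label{lem:real}
Let $v$ be real, and let $\Psi$ be the normalized matrix coefficient of $\varphi_v$. Then
\[
\beta_v(\Psi,\chi_v,\psi_v)=r(k_v)\,\pi^{k_v+1}e^{-8\pi}(\det S_v)^{-3/2},
\]
where $r(k_v)$ is a rational number depending only on $k_v$.
\end{lemma}

\begin{proof}
The torus integral equals one. Conjugation by $m_S$ reduces us to $S_v=1$, with Jacobian $(\det S_v)^{-3/2}$. Put $n=k_v-2$. The reproducing kernel $\rho((Z-\overline{Z'})/2i)^{-1}$ of the holomorphic representation gives
\[
\Psi(n(\xi))=\det(Q)^{-2}\big(\tfrac12\tr Q^{-1}\big)^n,\qquad Q=1-i\xi/2.
\]
Write $(\frac12\tr Y)^n=\sum_jp_j(Y)$, where $p_j$ is a rational multiple of the zonal polynomial of type $(n-j,j)$. By \cite[Lemma XI.2.3]{FK},
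\[
\int_{Y>0}e^{-\tr YQ}p_j(Y)\det(Y)^{1/2}dY=\sqrt\pi\,\Gamma(2+n-j)\,\Gamma(\tfrac32+j)\det(Q)^{-2}p_j(Q^{-1}).
\]
The constant on the right lies in $\pi\Q^\times$. Hence
\[
\Psi(n(\xi))=\pi^{-1}\int_{Y>0}p(Y)\det(Y)^{1/2}e^{-\tr Y}e^{i\tr(Y\xi)/2}\,dY
\]
for a homogeneous polynomial $p$ of degree $n$ with rational coefficients. Fourier inversion evaluates the density at $Y=4\pi\cdot1$ and multiplies it by $32\pi^3$. The total power of $\pi$ is $3-1+n+1=k_v+1$.
\end{proof}

\begin{proposition}\label{prop:B}
There is an auxiliary pair $(h_\chi,1)$ with $L^*(h_\chi)\neq0$ for which $\langle f,f\rangle L^*(h_\chi)/L^*(\Ad)$ is equivariant.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extreme}, the $S$-th Fourier coefficient of $\varphi$ is a non-zero function on the compact group $T(F)\backslash T(\A)$. So its integral $B$ against $\chi^{-1}$ is non-zero for some character $\chi$. The archimedean components of $\chi$ must be those found above. The Fourier expansion gives $|B|^2=r_1e^{-8\pi d}|b|^2$, where $r_1\in E^\times$ depends only on $S$ and the weight, and
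\[
b=b(g,w,\chi)=\int_{T(F)\backslash T(\A_\fin)}a(S,tg)(w)\,\chi(t)^{-1}dt.
\]
This is a finite sum with rational weights.

Since $f$ is $E$-rational and $t_\sigma$ centralizes $T$, rule \eqref{eq:q} gives
\[
\sigma\big(b(g,w,\chi)\big)=b(t_\sigma^{-1}g,\sigma w,{}^\sigma\chi).
\]
We call $(t_\sigma^{-1}g,\sigma w,{}^\sigma\chi)$ the conjugate data. The same rule puts the Fourier coefficients in $E\Q^{\rm ab}$. The coordinates of $w$ and the values of $\chi$ on $T(\A_\fin)$ lie in CM fields. So $b$ lies in a CM field, where complex conjugation commutes with $\sigma$. Hence $|b|^2$ is equivariant.

Let $\nu$ be the character of $K/F$. Take a finite set $\Sigma$ of places which is large enough for both the data and their conjugate. The formula of Furusawa and Morimoto for tempered representations \cite[Theorem 1.2]{FM} reads
\begin{equation}\label{eq:FM}
\frac{|B|^2}{\|\varphi\|^2}=r_2\,\frac{\zeta_F^\Sigma(2)\zeta_F^\Sigma(4)\,L^\Sigma(1/2,f\times h_\chi)}{L^\Sigma(1,\Ad)\,L^\Sigma(1,\nu)}\prod_{v\in\Sigma}\beta_v(\Psi_v,\chi_v,\psi_v).
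\end{equation}
Here $\Psi_v$ is the normalized matrix coefficient of $\varphi_v$. The constant $r_2$ consists of a power of $2$ and the factors comparing our measures with Tamagawa measures. It lies in $E^\times$, because $T$ is compact at infinity and $E$ contains a square root of the discriminant of $F$. Since $B\ne0$, every factor in the numerator is non-zero. In particular $L^*(h_\chi)\neq0$.

At a finite place, $\Psi_v(x)=\Psi_v^\circ(g_v^{-1}xg_v)$, where $\Psi_v^\circ$ is the normalized matrix coefficient of the newvector. This function takes values in $E$. Apply Lemma~\ref{lem:finite}, and use $n(u^{-1}\xi)=t_\sigma n(\xi)t_\sigma^{-1}$ to change $\sigma\psi_v$ back to $\psi_v$. We find that $\sigma(\beta_v)$ is the local integral for the conjugate data.

At the real places we use Lemma~\ref{lem:real}. We also have
\[
\zeta_F^\Sigma(2)\zeta_F^\Sigma(4)\sim\pi^{6d},\qquad L^\Sigma(1,\nu)\sim\pi^d\,\mathrm N_{F/\Q}(\det S)^{-1/2},
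\]
the second by the class number formula. So in \eqref{eq:FM} the exponentials cancel, as do the square roots of $\mathrm N_{F/\Q}(\det S)$. With \eqref{eq:pet}, we obtain
\[
\pi^{\kappa+4d}\,\langle f,f\rangle\,\frac{L^\Sigma(1/2,f\times h_\chi)}{L^\Sigma(1,\Ad)}=r_3\,|b|^2\prod_{v\in\Sigma,\ v\nmid\infty}\beta_v^{-1},
\]
where $r_3\in E^\times$ is the same for the conjugate data. The right side is equivariant. Restoring the Euler factors prime to $\mathfrak n$ gives the proposition.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\chi$ as in Proposition~\ref{prop:B}. By that proposition and Proposition~\ref{prop:W}, the numbers
\[
\frac{\langle f,f\rangle L^*(h_\chi)}{L^*(\Ad)}\qquad\text{and}\qquad\frac{L^*(h_\chi)}{c_2}
\]
are non-zero and equivariant. Their quotient $\langle f,f\rangle c_2/L^*(\Ad)$ does not involve $\chi$. It is therefore fixed by $\Aut(\C/E)$, and lies in $E^\times$. Proposition~\ref{prop:ad} now gives $c_1\sim\langle f,f\rangle$.
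\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We claim that
\begin{align*}
\Act&\iff c_1\sim\pi^{-\kappa}R(\alpha),\\
\Del&\iff c_2\sim\pi^{-2\kappa}\Omega,\\
\Bei&\iff c_1c_2\sim\pi^{-3\kappa}\Omega R(\alpha).
\end{align*}
The first line is the definition of $c_1$. With Theorem~\ref{A}, it proves (1).

For the second, Propositions~\ref{prop:Del} and~\ref{prop:W} show that $c_2\sim\pi^{-2\kappa}\Omega$ implies Deligne's conjecture for every auxiliary pair. Conversely, suppose the conjecture holds for one pair with non-zero value. Dividing the two equivariant numbers shows that $\pi^{2\kappa}c_2/\Omega\in E^\times$. A pair with non-zero value exists by Proposition~\ref{prop:B}. This proves the second line and (3).

The third line follows from Propositions~\ref{prop:Bei} and~\ref{prop:ad}. Its relation is the product of the other two, which proves (2).
\end{proof}

\section{Abelian surfaces with extra endomorphisms}

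In this section Deligne's conjecture is meant with coefficients, at all embeddings at once. It is known for Hecke characters, by Blasius \cite{Bl} over CM fields and by Kufner \cite{Ku} in general; see also \cite{JLS}. We write $M(g)$ for the motive of a newform $g$ of parallel weight two which is either elliptic or of CM type.

\subsection{Some known critical values}

\begin{lemma}\label{lem:known}
Let $g$ be such a newform over a totally real field $F'$. Let $\tau$ be a two-dimensional Artin representation of $F'$ with solvable image. Deligne's conjecture holds at $s=1$ for the following motives.
\begin{enumerate}
\item $M(g)\otimes\tau$, if $\tau$ is totally odd.
\item $M(g)\otimes\tau$, if $F'=\Q$, the form $g$ has no CM, $\tau$ is induced from a real quadratic field $F_2$, and complex conjugation acts on $\tau$ by a scalar.
\item $\Ad^0M(g)\otimes\tau$, under the conditions of \textup{(2)}, if that scalar is $1$.
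\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=1$ in the first two cases and $n=2$ in the third. Let $\tau$ vary, keeping $F_2$ and the scalar fixed in (2) and (3). As in Proposition~\ref{prop:Del}, the period determinant is $\g(\det\tau)^n$ times a constant, up to an equivariant factor.

The $L$-value is known to have the same form. In (1), attach a form of weight one to $\tau$ by Langlands--Tunnell, or an Eisenstein series if $\tau$ is reducible, and apply \cite[Theorem 4.2]{Sh}. In (2) and (3), write $\tau=\Ind\mu$, and apply \cite[Theorem 4.3]{Sh} and \cite{Im} to the twists by $\mu$ of the base change of $g$ to $F_2$. These results give the factor $\g(\mu)^n$. By \eqref{eq:gauss}, this is a constant times $\g(\det\tau)^n$, up to an equivariant factor.

It is therefore enough to check the conjecture for one $\tau$ of each kind with non-zero $L$-value. We may take $\tau$ to be a sum of two characters. Non-vanishing can be arranged by \cite{R2} in (1) and by \cite{R1} in (2), and it is automatic in (3). For twists by characters, the conjecture is proved in \cite[\S7]{De} and \cite{Bl} for $M(g)$, and in \cite{St} for $\Ad^0M(g)$.
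\end{proof}

\subsection{Decomposing the motive}

Let $A$ be as in Theorem~\ref{C}. Fix a polarization over $F$, and put $\mathcal B=\End(A_{\overline F})\otimes\Q$. This algebra has no non-trivial Galois-invariant idempotent. By the classification of endomorphism algebras of abelian surfaces, there are three possibilities when $\dim\mathcal B>2$:
\begin{enumerate}
\item[(I)] $\mathcal B$ is a quartic CM field;
\item[(II)] $\mathcal B$ is an indefinite quaternion algebra over $\Q$, possibly split;
\item[(III)] $\mathcal B=M_2(K_0)$, with $K_0$ imaginary quadratic.
\end{enumerate}
We need (I) and (II) only for $F=\Q$.

In case (II) put $D=\mathcal B$. In case (III) let $D$ be spanned by $1$ and the Rosati-skew elements of trace zero over $K_0$. Then $D$ is a definite quaternion algebra, and $\mathcal B=D\otimes K_0$. In both cases $D$ is Galois-stable. By Tate's lifting theorem, the Galois action on $D\otimes\overline\Q$ is $\End(\tau)$ for a two-dimensional Artin representation $\tau$. Its image is solvable, since $\Ad^0\tau$ has a rational character.

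The motive $\Hom_D(\tau,M\otimes\overline\Q)$ has rank two. In case (II) it comes from an abelian variety of $\GL_2$-type over $\Q$. It is therefore of the form $M(g)$, by \cite{Ri,KW} and Faltings' isogeny theorem, and $g$ has no CM. In case (III), the action of $K_0$ shows that it is induced from the motive of a Hecke character $\lambda$ of $K_0F$. So it is $M(g)$ for a CM form $g$. In both cases,
\begin{equation}\label{eq:tensor}
M\otimes\overline\Q\cong M(g)\otimes\tau.
\end{equation}
Decompositions of this kind are studied in \cite{FG}.

In case (II) the skew elements of $D$ form a line. Since $\End_\Q(A)=\Z$, the Galois group acts on it through the character of a quadratic field $F_2$. Hence $\tau=\Ind_{F_2}^\Q\mu$ for some $\mu$. Either $\tau$ is odd, or $F_2$ is real and complex conjugation acts on $\tau$ by a scalar.

In case (III), $\tau$ is totally odd. Otherwise the division algebra $D$ would be defined over $F_v=\R$ for some $v$. It would then act on the two-dimensional space $H_1(A(F_v)^\circ,\Q)$, which is impossible.

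\subsection{Completing the proof of Theorem~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{The statement} \Del. In cases (I) and (II), \cite{RY} provides an even and an odd Dirichlet character $\psi_\pm$ with $L(M\otimes\psi_\pm,1)\ne0$. In case (I), the Galois group acts on $\mathcal B$ through a group of order four. So $M\otimes\psi_\pm$ is induced from a Hecke character, and Deligne's conjecture holds for it. In case (II), we apply \eqref{eq:tensor} and Lemma~\ref{lem:known}(1) or (2) to $\tau\otimes\psi_\pm$.

In case (III), take $K$ and $\chi$ from Proposition~\ref{prop:B}. Here $\chi$ has finite order. The motive $M(g)\otimes\Ind_K^F\chi$ is induced from a Hecke character of the CM algebra $K_0\otimes_\Q K$. Let $F'$ be the totally real subalgebra of the latter, which is a quadratic extension of $F$ or $F\times F$. After extending coefficients,
\[
M\otimes\Ind_K^F\chi\cong\Res_{F'/F}\big(M(g')\otimes\tau|_{F'}\big),
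\]
where $g'$ is a CM form of parallel weight two over $F'$. Lemma~\ref{lem:known}(1) applies to each factor of $F'$. So \Del{} holds in all three cases, and part (1) follows from Theorem~\ref{B}.

\emph{The Artin summand.} Now assume (a) or (b), so that we are in case (II) or (III). Let $\mathfrak a\subset\mathcal B$ be the space of Rosati-skew elements. It is an Artin representation with rational coefficients and no invariants. Endomorphisms of $A_{\overline F}$ act on the Chow motive $H^1(A_{\overline F})$, and the trace form is non-degenerate on $\mathfrak a$. This gives a decomposition of Chow motives with rational coefficients,
\[
\Ad M=\mathfrak a\oplus N.
\]

Every complex conjugation fixes a non-zero element of $\mathfrak a$. In case (II) this is assumption (a). In case (III) it holds because $\mathfrak a\otimes\overline\Q$ contains $\Ad^0\tau$. The Deligne cohomology of $\mathfrak a$ at $v$ is this fixed space tensored with $\R$, while $H^1_{\D,v}$ is a line. Hence $N$ has no Deligne cohomology, and it is critical at $s=1$.

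By functoriality, $r_\D$ vanishes on the motivic cohomology of $N$. Suppose that $\mathfrak a$ splits over the finite Galois extension $F''/F$. Then the integral motivic cohomology of $\mathfrak a$ consists of the Galois invariants in $\mathfrak a\otimes\mathcal O_{F''}^\times$. Dirichlet's unit theorem shows that $r_\D(H^1_\M)$ is an $E$-structure on $H^1_\D$.

\emph{The statement} \Bei. Beilinson's formula is multiplicative in direct sums. For $\mathfrak a$ it is Stark's conjecture, which Tate proved for rational characters \cite[Chapter II, \S\S6--7]{Ta}. For $N$ it is Deligne's conjecture at $s=1$, which we now check. We use \eqref{eq:tensor} to write $\Ad M\otimes\overline\Q$ as the skew part of $\End(M(g))\otimes\End(\tau)$.

In case (II), the involution is symplectic on the first factor and orthogonal on the second. Thus
\[
N\otimes\overline\Q\cong\Ad^0M(g)\otimes\big(1\oplus\Ind_{F_2}^\Q(\mu/\mu^c)\big).
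\]
As $N$ is critical, complex conjugation acts trivially on the induced representation. The conjecture follows from \cite{St} and Lemma~\ref{lem:known}(3).

In case (III), the two types of involution are interchanged. Thus
\[
N\otimes\overline\Q\cong\Res_{K_0F/F}\big(M(\lambda/\lambda^c)\otimes\Ad^0\tau\big).
\]
Brauer induction writes this as an integer combination of motives induced from Hecke characters. All of them have Hodge types $(1,-1)$ and $(-1,1)$. They are critical at $s=1$, and their $L$-values there are finite and non-zero. The conjecture follows from \cite{Ku}.

So \Bei{} holds for every $\alpha$ with $R(\alpha)\neq0$, and Theorem~\ref{B} gives \Act.
\end{proof}

\begin{example}\label{ex}
Let $C$ be an elliptic curve over $\Q$, with newform $g$ and N\'eron differential $\omega$. Let $F_3$ be a totally real non-Galois cubic field of discriminant $\Delta_3$, and put
\[
A=\ker\big(\Res_{F_3/\Q}C\to C\big).
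\]
Then $H^1(A)=H^1(C)\otimes\tau$, where $\tau$ is the two-dimensional representation of $S_3$, and $\End_\Q(A)=\Z$. Base change and automorphic induction give a cuspidal representation of $\GL_4$ with this $L$-function. Its exterior square $L$-function has a pole, so it descends to a newform $f$ of weight $(2,2)$.

Condition (a) holds. The motivic class is given by the fundamental unit $\varepsilon$ of $\Q(\sqrt{\Delta_3})$, tensored with a rational skew endomorphism $j$ of $\tau$. Its regulator is a rational multiple of $\log\varepsilon\cdot j$. Also $\delta\sim\sqrt{\Delta_3}\,\langle\omega,\overline\omega\rangle\,j$ and $\langle\omega,\overline\omega\rangle\sim\pi\langle g,g\rangle$. Theorems~\ref{B} and~\ref{C} therefore give
\[
\langle f,f\rangle\in\Q^\times\cdot\sqrt{\Delta_3}\,\langle g,g\rangle\log\varepsilon,
\qquad
\frac{[f^W]}{\sqrt{\Delta_3}\,\langle g,g\rangle\log\varepsilon}\in H^1(X_\Q,\E).
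\]
\end{example}

\end{document}
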